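\documentclass[12pt]{article}
\title{A counting proof of the decomposition theorem for finite lamplighter spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\maketitle

\begin{abstract}
Scarabotti and Tolli decomposed the permutation representation of the wreath product $C_2\wr G$ on a lamplighter space $C_2^Z\times X$ into explicit irreducible subspaces. Their proof depends on the Mackey--Wigner classification of the irreducible representations of $C_2\wr G$. We show that the theorem follows from a single count of the orbits on pairs of states. No induced representations are used, and the only result taken from representation theory is Schur's lemma. The classification for $C_2\wr G$ becomes a corollary, and the same count works for an arbitrary finite group of lamps.\footnote{{\it AMS 2020 Math. Subj. Class.}: Primary: 43A85; secondary: 20C15, 20E22, 60G50.}
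\end{abstract}

\section{Introduction.}

A lamplighter moves on a finite set $X$ and operates a finite set $Z$ of lamps; typically $X$ is a graph and $Z$ consists of its vertices or of its edges. A state of the system is a pair $(\omega,x)\in C_2^Z\times X$, where $\omega$ records which lamps are lit and $x$ is the position. When a finite group $G$ acts on $X$ and $Z$, the wreath product $C_2\wr G$ acts on the states. The main theorem of F. Scarabotti and F. Tolli \cite[Theorem 7.6]{ST1} decomposes the corresponding permutation representation, starting from the decompositions of $L(X)$ under the stabilizers $G_\theta$ of the configurations $\theta\in C_2^Z$.

This theorem was extended to other groups of lamps in \cite{ST2} (see also the monograph \cite{CST3}), and recently to a wider class of actions in \cite{Sca}; homogeneous spaces of semidirect products are treated in \cite{CST4}. The proofs of the theorem known to us start from the list of the irreducible representations of the wreath product, supplied by Clifford theory or by the Mackey--Wigner method, and then recognize members of that list inside the permutation representation. The list carries the difficult part of the theorem, namely irreducibility and inequivalence. These two properties are established by separate arguments, with Mackey's irreducibility criterion as in \cite[\S 8.2]{Serre} or with weight spaces as in \cite{Et}.

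Our proof rests on a different observation. Up to switching the same lamps in both, a pair of states is described by the two positions and by the set of lamps at which the two states disagree. Therefore
\[
\#\{\text{orbits of $C_2\wr G$ on pairs of states}\}
=\sum_{\theta}\#\{\text{orbits of $G_\theta$ on pairs of positions}\},
\]
where $\theta$ runs over the configurations modulo $G$. The left hand side is the dimension of the commutant. The right hand side turns out to be the least dimension compatible with the proposed decomposition. So no summand can split and no further equivalence can occur: irreducibility and inequivalence are obtained together.

The ingredients have the following origins. The summands, and formula \eqref{action} for the action on them, come from \cite{ST1}. The relation between orbits on pairs and multiplicities is classical and is often called Wielandt's lemma \cite[\S 29]{Wie}. Its use as a test of irreducibility is familiar from the theory of finite Gelfand pairs \cite{CST1,CST2}, where all multiplicities are one; that is the closest precedent for our argument. The description of the orbits of a wreath product that we use is a form of a lemma of W. Lehmann (see \cite{Ker}); for pairs of configurations it also appears in \cite{Kor}. Our contribution is to notice that this count proves the whole theorem, multiplicities included, so that the classification is not needed. Apart from Schur's lemma, all these ingredients are proved below.

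Section 2 fixes the notation and contains Wielandt's lemma. The theorem is proved in Section 3. The last two sections are complements: in Section 4 we deduce the list of the irreducible representations of $C_2\wr G$, and in Section 5 we replace $C_2$ by any finite group.

\section{Preliminaries and notation.}

All groups are finite, the sets on which they act are finite and nonempty, and representations are unitary. We write $L(Y)$ for the space of complex functions on $Y$ with the standard scalar product, and we identify $L(Y\times Y')$ with $L(Y)\otimes L(Y')$. A group $K$ acting on $Y$ acts diagonally on $Y^2$, and on $L(Y)$ by $(kf)(y)=f(k^{-1}y)$. The set of its orbits on $Y^2$ is $K\backslash Y^2$. The direct sum of $m$ copies of a representation $W$ is written $mW$.

Let $C_2^Z$ be the additive group of the maps from $Z$ to $C_2=\mathbb{Z}/2\mathbb{Z}$. The functions
\[
\chi_\theta(\omega)=(-1)^{\sum_{z\in Z}\theta(z)\omega(z)},\qquad \theta\in C_2^Z,
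\]
are the tensor products of the vectors $(1,1)$ and $(1,-1)$, so they form an orthogonal basis of $L(C_2^Z)$.

\begin{lemma}[Wielandt's lemma]\label{wielandt}
Let $K$ act on $Y$ and let $L(Y)\cong\bigoplus_a m_aW_a$, where $m_a\geq 1$ and the $W_a$ are arbitrary nonzero $K$-representations. Then
\[
\lvert K\backslash Y^2\rvert=\sum_a m_a^2
\]
if and only if the $W_a$ are irreducible and pairwise inequivalent.
\end{lemma}

\begin{proof}
An operator on $L(Y)$ commutes with $K$ exactly when its matrix is constant on the orbits of $K$ on $Y^2$. Hence, with $d_{a,b}=\dim\Hom_K(W_a,W_b)$,
\[
\lvert K\backslash Y^2\rvert=\dim\Hom_K(L(Y),L(Y))=\sum_{a,b}m_am_b\,d_{a,b}.
\]
Since $d_{a,a}\geq 1$, this equals $\sum_a m_a^2$ if and only if $d_{a,b}=\delta_{a,b}$ for all $a,b$. By Schur's lemma, that condition holds for inequivalent irreducible representations. Otherwise it fails: the orthogonal projection onto a proper nonzero invariant subspace of $W_a$ gives $d_{a,a}\geq 2$, and an equivalence $W_a\cong W_b$ with $a\neq b$ gives $d_{a,b}\geq 1$.
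\end{proof}

\section{The decomposition of a lamplighter space.}

Let $G$ act on $Z$ and on $X$. In \cite{ST1} both actions are transitive, but we do not need this. The group $G$ acts on $C_2^Z$ by $(g\omega)(z)=\omega(g^{-1}z)$, and $C_2\wr G=C_2^Z\rtimes G$ acts on $C_2^Z\times X$ by
\[
(\omega,g)(\sigma,x)=(\omega+g\sigma,gx).
\]
We regard $C_2^Z$ and $G$ as subgroups of $C_2\wr G$; together they generate it. From $\chi_\theta(\omega+\sigma)=\chi_\theta(\omega)\chi_\theta(\sigma)$ and $\chi_\theta(g^{-1}\sigma)=\chi_{g\theta}(\sigma)$ we get, for $f\in L(X)$,
\begin{equation}\label{action}
\omega(\chi_\theta\otimes f)=\chi_\theta(\omega)\,\chi_\theta\otimes f,
\qquad\qquad
g(\chi_\theta\otimes f)=\chi_{g\theta}\otimes gf.
\end{equation}

Let $\Theta$ contain one point from each $G$-orbit on $C_2^Z$. For $\theta\in\Theta$, let $G_\theta$ be its stabilizer and let $S_\theta$ be a transversal for the left cosets of $G_\theta$ in $G$. Take any orthogonal decomposition
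\begin{equation}\label{Xdec}
L(X)=\bigoplus_{i=0}^{n(\theta)}\bigoplus_{j=1}^{m_{\theta,i}}V_{\theta,i}^j
\end{equation}
into irreducible $G_\theta$-subspaces, numbered so that $m_{\theta,i}\geq1$ and two summands are equivalent exactly when they have the same $i$. Following \cite{ST1}, put
\begin{equation}\label{Wdef}
W_{\theta,i}^j=\bigoplus_{s\in S_\theta}\chi_{s\theta}\otimes sV_{\theta,i}^j.
\end{equation}

\begin{theorem}[Scarabotti--Tolli]\label{main}
We have an orthogonal decomposition
\begin{equation}\label{maindec}
L(C_2^Z\times X)=\bigoplus_{\theta\in\Theta}\bigoplus_{i=0}^{n(\theta)}\bigoplus_{j=1}^{m_{\theta,i}}W_{\theta,i}^j
\end{equation}
into irreducible $C_2\wr G$-subspaces, and two summands are equivalent if and only if they have the same $\theta$ and the same $i$. Thus the isotypic components are the orthogonal sums $W_{\theta,i}^1\oplus\dots\oplus W_{\theta,i}^{m_{\theta,i}}$.
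\end{theorem}

\begin{proof}
Every element of $C_2^Z$ is uniquely of the form $s\theta$ with $\theta\in\Theta$ and $s\in S_\theta$, and the unitary operator $s$ carries \eqref{Xdec} to an orthogonal decomposition of $L(X)$. This gives \eqref{maindec} as an orthogonal sum of nonzero subspaces.

The space $\chi_{g\theta}\otimes gV_{\theta,i}^j$ depends only on the coset $gG_\theta$. So, by \eqref{action}, $G$ permutes the summands of \eqref{Wdef} while $C_2^Z$ acts on each of them by scalars, and $W_{\theta,i}^j$ is invariant. If $T:V_{\theta,i}^1\to V_{\theta,i}^j$ is a $G_\theta$-equivalence, then $gTg^{-1}$ also depends only on $gG_\theta$. Hence
\[
\chi_{g\theta}\otimes gf\longmapsto\chi_{g\theta}\otimes gTf
\qquad(g\in G,\ f\in V_{\theta,i}^1)
\]
defines a linear bijection $W_{\theta,i}^1\to W_{\theta,i}^j$, which commutes with both actions in \eqref{action}. Thus
\begin{equation}\label{candidate}
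L(C_2^Z\times X)\cong\bigoplus_{\theta,i}m_{\theta,i}W_{\theta,i}^1.
\end{equation}

Now we count the orbits on pairs of states. The map
\[
\bigl((\omega,x),(\sigma,y)\bigr)\longmapsto(\omega+\sigma,x,y)
\]
is a $G$-equivariant surjection onto $C_2^Z\times X^2$ whose fibers are the $C_2^Z$-orbits. It therefore identifies the orbits of $C_2\wr G$ on pairs of states with the orbits of $G$ on $C_2^Z\times X^2$. Each of the latter meets $\{\theta\}\times X^2$ for exactly one $\theta\in\Theta$, and meets it in one $G_\theta$-orbit. Consequently
\begin{equation}\label{count}
\bigl\lvert (C_2\wr G)\backslash(C_2^Z\times X)^2\bigr\rvert
=\sum_{\theta\in\Theta}\lvert G_\theta\backslash X^2\rvert
=\sum_{\theta,i}m_{\theta,i}^2,
\end{equation}
where the second equality is Lemma \ref{wielandt} applied to \eqref{Xdec}. The other direction of the same lemma, applied to \eqref{candidate}, shows that the $W_{\theta,i}^1$ are irreducible and pairwise inequivalent.
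\end{proof}

\begin{remark}{\rm
The application to random walks is as in \cite[Proposition 7.8]{ST1}. An operator $\mathcal{M}$ that commutes with $C_2\wr G$ preserves the joint eigenspaces $\chi_\theta\otimes L(X)$ of $C_2^Z$, so that $\mathcal{M}(\chi_\theta\otimes f)=\chi_\theta\otimes M_\theta f$ for some operator $M_\theta$ on $L(X)$. If $M_\theta$ is multiplication by $\lambda$ on $V_{\theta,i}^j$, then so is $\mathcal{M}$ on $W_{\theta,i}^j$, because this space is spanned by the $G$-translates of $\chi_\theta\otimes V_{\theta,i}^j$.}
\end{remark}

\begin{remark}{\rm
Here is \eqref{count} for the complete graph, where $G=S_n$ and $X=Z=\{1,\dots,n\}$ with $n\geq2$. The orbit of $(\theta,x,y)$ is determined by whether $x=y$, by the values $\theta(x),\theta(y)$ and by the number of other lit lamps. This gives $2n+4(n-1)=6n-4$ orbits. On the other side, $G_\theta=S_k\times S_{n-k}$ with $0\leq k\leq n$. The trivial representation occurs twice in $L(X)$ for $0<k<n$ and once for $k=0,n$, and each block with at least two points contributes one more irreducible summand. The sum of the squares is $4(n-1)+2+2(n-1)=6n-4$.}
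\end{remark}

\section{The irreducible representations of $C_2\wr G$ revisited.}

The classification from which \cite{ST1} starts is the case $X=G$ of Theorem \ref{main}. For $\theta\in\Theta$ and $\eta$ in the set $\widehat{G_\theta}$ of the irreducible representations of $G_\theta$ up to equivalence, let $\rho_{\theta,\eta}$ be the representation of $C_2\wr G$ induced from the representation $(\omega,h)\mapsto\chi_\theta(\omega)\eta(h)$ of $C_2^Z\rtimes G_\theta$. The next statement comprises Theorem 7.1 and Corollary 7.7 of \cite{ST1}.

\begin{corollary}
The $\rho_{\theta,\eta}$ are irreducible and pairwise inequivalent, and every irreducible representation of $C_2\wr G$ is equivalent to one of them. For any $X$, the multiplicity of $\rho_{\theta,\eta}$ in $L(C_2^Z\times X)$ equals that of $\eta$ in $L(X)$.
\end{corollary}

\begin{proof}
Suppose that $V_{\theta,i}^j$ affords $\eta$. By \eqref{action}, $\chi_\theta\otimes V_{\theta,i}^j$ affords $(\omega,h)\mapsto\chi_\theta(\omega)\eta(h)$, and $W_{\theta,i}^j$ is the direct sum of its translates by $S_\theta$, a transversal for $C_2^Z\rtimes G_\theta$ in $C_2\wr G$. By the definition of induction, $W_{\theta,i}^j$ affords $\rho_{\theta,\eta}$.

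Now take $X=G$, with the action by left multiplication. Every $\eta\in\widehat{G_\theta}$ occurs in $L(G)$, which contains the regular representation of $G_\theta$. Moreover, $L(C_2^Z\times G)$ is the regular representation of $C_2\wr G$, so it contains every irreducible representation of this group. Theorem \ref{main} for this $X$ gives the first assertion, and for arbitrary $X$ it then gives the second.
\end{proof}

\section{Lamps with an arbitrary group of symmetries.}

The same count decomposes the more general spaces of \cite{ST2}, again without Clifford theory. Let a group $F$ act on a set $Y$, the set of states of one lamp. Then $F\wr G=F^Z\rtimes G$ acts on $Y^Z\times X$: the group $F^Z$ acts coordinatewise on $Y^Z$ and trivially on $X$, while $g(\varphi,x)=(\varphi\circ g^{-1},gx)$. Fix a unitary equivalence
\[
L(Y)\cong\bigoplus_{p\in P}U_p\otimes L(A_p),
\]
where the $U_p$ are inequivalent irreducible $F$-representations and the $A_p$ are disjoint nonempty sets on which $F$ acts trivially. Thus $\lvert A_p\rvert$ is the multiplicity of $U_p$. For $\theta\in P^Z$ put
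\[
U_\theta=\bigotimes_{z\in Z}U_{\theta(z)},\qquad\qquad
\Omega_\theta=\Bigl(\prod_{z\in Z}A_{\theta(z)}\Bigr)\times X.
\]
An element $g\in G$ maps $U_\theta$ onto $U_{g\theta}$ by permuting the factors, and $\Omega_\theta$ onto $\Omega_{g\theta}$ by permuting the coordinates and acting on $X$. Expanding $L(Y)^{\otimes Z}\otimes L(X)$, we obtain the orthogonal decomposition
\begin{equation}\label{general}
L(Y^Z\times X)=\bigoplus_{\theta\in P^Z}U_\theta\otimes L(\Omega_\theta),
\end{equation}
in which $F^Z$ acts only on the factors $U_\theta$, and $g(u\otimes f)=gu\otimes gf$. Define $\Theta$, $G_\theta$ and $S_\theta$ as in Section 3, now for the action of $G$ on $P^Z$, and decompose $L(\Omega_\theta)=\bigoplus_{i,j}V_{\theta,i}^j$ under $G_\theta$ as in \eqref{Xdec}.

\begin{theorem}
The spaces $W_{\theta,i}^j=\bigoplus_{s\in S_\theta}U_{s\theta}\otimes sV_{\theta,i}^j$ form an orthogonal decomposition of $L(Y^Z\times X)$ into irreducible $F\wr G$-subspaces. Two of them are equivalent if and only if they have the same $\theta$ and the same $i$.
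\end{theorem}

\begin{proof}
By \eqref{general}, these spaces form an orthogonal decomposition. Each is invariant, since $F^Z$ preserves its summands and $G$ permutes them. As before, a $G_\theta$-equivalence $T:V_{\theta,i}^1\to V_{\theta,i}^j$ gives the equivalence $u\otimes gf\mapsto u\otimes gTf$, $u\in U_{g\theta}$, from $W_{\theta,i}^1$ to $W_{\theta,i}^j$.

Let $B=\coprod_{p\in P}A_p^2$. Lemma \ref{wielandt} gives $\lvert F\backslash Y^2\rvert=\lvert B\rvert$, so there is a surjection $Y^2\to B$ whose fibers are the $F$-orbits. Applying it at every lamp, we get a $G$-equivariant surjection
\[
(Y^Z\times X)^2\longrightarrow B^Z\times X^2=\coprod_{\theta\in P^Z}\Omega_\theta^2
\]
whose fibers are the $F^Z$-orbits. Hence the number of orbits of $F\wr G$ on $(Y^Z\times X)^2$ is
\[
\sum_{\theta\in\Theta}\lvert G_\theta\backslash\Omega_\theta^2\rvert=\sum_{\theta,i}m_{\theta,i}^2,
\]
and Lemma \ref{wielandt} shows that the $W_{\theta,i}^1$ are irreducible and pairwise inequivalent.
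\end{proof}

\end{document}
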